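# A Künneth formula for Witt covectors and tensor products of affine group schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauer and Carlson computed the tensor product of two arbitrary affine commutative group schemes over a perfect field. We give a short proof of their theorem. The main step is a Künneth formula for the Witt covectors of a tensor product of algebras. Verschiebung is surjective and locally nilpotent on covectors, so this formula need only be checked on its kernel, where it is immediate. The Dieudonné module of the tensor product is then obtained by taking kernels.

## 1. The theorem

A *group* means an affine commutative group scheme over a field $k$, with no finiteness assumption. Algebras are commutative $k$-algebras. The *tensor product* $G_1\otimes G_2$ is the group receiving a universal bilinear (that is, biadditive) morphism from $G_1\times G_2$.

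### Notation

Suppose $k$ is perfect, and let $\Gamma=\operatorname{Gal}(\bar k/k)$. Every group splits as $G=G^u\times G^m$, with $G^u$ unipotent and $G^m$ of multiplicative type. The factor $G^m$ is determined by the discrete $\Gamma$-module $X(G)=\operatorname{Hom}(G_{\bar k},\mathbb G_m)$. The factor $G^u$ is determined by

$$
D(G)=\begin{cases}\operatorname{Hom}(G,\mathbb G_a)&\text{in characteristic }0,\\ \varinjlim_n\operatorname{Hom}(G,W_n)&\text{in characteristic }p,\end{cases}
$$

where $W_n$ is the group of Witt vectors of length $n$.

Write $\pi_0(G)$ for the profinite $\Gamma$-module of connected components of $G_{\bar k}$. Write $\operatorname{Hom}^c$ for continuous homomorphisms, with $\Gamma$ acting by conjugation. For a discrete torsion $\Gamma$-module $Z$ put

$$Z(-1)=\operatorname{Hom}^c\bigl(\varprojlim\nolimits_n\mu_n(\bar k),\,Z\bigr).$$

As an abelian group this is isomorphic to $Z$ in characteristic $0$, and to $Z[1/p]$ in characteristic $p$.

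Now let $\operatorname{char}k=p$. Let $W=W(k)$, with Frobenius $\sigma$. The Dieudonné ring $\mathcal R$ is generated over $W$ by $F$ and $V$, subject to

$$FV=VF=p,\qquad F\lambda=\sigma(\lambda)F,\qquad \lambda V=V\sigma(\lambda)\qquad(\lambda\in W).$$

Let $\mathcal F$ be the subring generated by $W$ and $F$. We write $M[r]$ for the kernel of $r$ on $M$.

Put $K*L=\operatorname{Tor}_1^W(K,L)$. For $\mathcal R$-modules $K$ and $L$, this is an $\mathcal F$-module with $F$ acting diagonally. Following [BC], let $K\circledast L$ be the set of $\mathcal F$-linear maps $f:\mathcal R\to K*L$ such that, for all $r\in\mathcal R$,

$$
(1*F)f(Vr)=(V*1)f(r),\qquad (F*1)f(Vr)=(1*V)f(r). \tag{1}
$$

It is an $\mathcal R$-module by $(sf)(r)=f(rs)$. Let $K\circledast^uL$ be the submodule of elements killed by a power of $V$.

The Frobenius twists in (1) are understood as follows. Let $L'$ be $L$ with $\lambda$ acting as $\sigma(\lambda)$. Tor is functorial for pairs of maps that are semilinear for the same automorphism of $W$. As maps $(K,L)\to(K,L')$, the pair $(1,F)$ is linear and the pair $(V,1)$ is $\sigma^{-1}$-linear. The first equation is therefore read in $K*L'$, and likewise the second in $K'*L$.

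Put $C(k)=W[1/p]/W$, with $F=\sigma$ and $V=p\sigma^{-1}$, and define $C(\bar k)$ similarly. The dual of a torsion $\mathcal R$-module $M$ is $M^\vee=\operatorname{Hom}_W(M,C(k))$, with

$$
(Fh)(x)=\sigma h(Vx),\qquad (Vh)(x)=\sigma^{-1}h(Fx). \tag{2}
$$

It is topologized as the inverse limit of the duals of the finite-length $W$-submodules of $M$. For two such duals, let $\operatorname{Pair}(N_1,N_2)$ be the $\Gamma$-module of *Dieudonné pairings*. These are the $W$-bilinear maps $\varphi:N_1\times N_2\to C(\bar k)$ that factor through discrete quotients of $N_1$ and $N_2$ and satisfy

$$
\varphi(Fx,y)=F\varphi(x,Vy),\qquad \varphi(x,Fy)=F\varphi(Vx,y),\qquad \varphi(Vx,Vy)=V\varphi(x,y). \tag{3}
$$

### Statement

**Theorem A** (Bauer–Carlson, for perfect $k$). *Let $G_1,G_2$ be groups over a field $k$.*

**(a)** *The tensor product $T=G_1\otimes G_2$ exists.*

*Suppose $k$ is perfect, and put $X_i=X(G_i)$. The following isomorphisms are natural.*

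**(b)** *In characteristic $p$,*
$$D(T)\cong D(G_1)\circledast^uD(G_2).$$
*In characteristic $0$, $D(T)\cong D(G_1)\otimes_kD(G_2)$.*

**(c)** *If $G_2$ is of multiplicative type, then so is $T$, and $X(T)\cong\operatorname{Hom}^c(\pi_0(G_1),X_2)$.*

**(d)** *In general,*
$$
X(T)\cong\operatorname{Tor}_1^{\mathbb Z}(X_1,X_2)(-1)\ \oplus\ \operatorname{Hom}^c(\pi_0(G_1^u),X_2)\ \oplus\ \operatorname{Hom}^c(\pi_0(G_2^u),X_1)\ \oplus\ E.
$$
*In characteristic $0$ the last three summands vanish. In characteristic $p$,*
$$
E=\varinjlim_{m,n}\operatorname{Pair}\bigl(D(G_1)[F^m]^\vee,\ D(G_2)[F^n]^\vee\bigr).
$$

Parts (b) and (d) determine $T$ completely. Section 7 matches this statement with the notation of [BC]. It also shows that the twist $(-1)$, which is missing from the April 2018 version of that paper, is necessary.

### Previous work

Goerss [Go] computed a different tensor product in terms of Dieudonné modules, that of graded Hopf algebras regarded as group objects in coalgebras. Buchstaber–Lazarev [BL] and Hopkins–Lurie [HL] gave ungraded versions. That product is not treated here. Hedayatzadeh [He] treated tensor products of finite group schemes.

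The only previous proof I know for arbitrary affine groups is that of Bauer and Carlson [BC]. In characteristic $p$ it occupies their §§5–10 and has four main stages:

1. Classify smooth connected formal groups over $W$ with a lift of Verschiebung, and compute their Dieudonné modules.
2. Compare Cartier and Matlis duality for infinite groups.
3. Construct a universal pairing on formal covectors, prove it continuous by estimates on universal polynomials, and resolve general groups by liftable ones.
4. Compute $E$ by a separate double induction that uses [Go] and [HL].

### What is new

The proof below needs none of these stages. It deduces (b) from the following statement about algebras, in which $C(A)=\varinjlim W_n(A)$ is the module of unipotent Witt covectors.

**Theorem B.** *For all algebras $A,B$ over a perfect field of characteristic $p$, there is a natural $\mathcal R$-linear isomorphism*
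$$C(A\otimes_kB)\cong C(A)\circledast^uC(B).$$

The proof of Theorem B uses only elementary properties of Witt vectors and of Tor over a discrete valuation ring. For $E$, we observe that a $\mathbb G_m$-valued pairing of unipotent groups factors through finite quotients, where classical duality applies. Our existence proof also removes the hypothesis that $k$ be perfect.

Theorem B is a covector counterpart of the formula $W(A)\mathbin{\widehat\boxtimes}W(B)\cong W(A\otimes B)$ of Antieau and Nikolaus [AN, Theorem 4.16]. Checking an isomorphism on $\ker V$ is dual to the familiar device of checking it modulo $V$. Bauer [Ba] showed that $C(A)$ is the Dieudonné module of the free unipotent group on $\operatorname{Spec}A$, so Theorem B may be viewed as the case of free groups. We use neither result.

### Classical results used

The following are textbook facts.

**(C1)** Every group is the filtered inverse limit of its finite-type quotients. Over a perfect field, the category of groups is the product of the categories of unipotent groups and of groups of multiplicative type. The functor $X$ is an anti-equivalence from the latter to discrete $\Gamma$-modules. The group with character module $Y$ is $A\mapsto\operatorname{Hom}_\Gamma(Y,(\bar k\otimes A)^\times)$. See [DG, Chapters III–IV] and [Fo, §I.7].

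**(C2)** Over a perfect field of characteristic $p$, the functor $D$ is an anti-equivalence from unipotent groups to $\mathcal R$-modules on which $V$ is locally nilpotent. Finite groups correspond to modules of finite $W$-length, and Frobenius corresponds to $F$ [DG, V, §1, no. 4]. In characteristic $0$, it is an anti-equivalence from unipotent groups to vector spaces.

**(C3)** If $Q$ is finite, infinitesimal and unipotent over a perfect field of characteristic $p$, then so is its Cartier dual $Q^*$, and $D(Q^*)\cong D(Q)^\vee$ naturally [De, III, §6].

Fact (C3) is needed only for the summand $E$.

## 2. Existence

We use the standard argument from the adjoint functor theorem. Choose a set of representatives $(H_j,b_j)$ for the isomorphism classes of pairs consisting of a finite-type group $H_j$ and a bilinear map $b_j:G_1\times G_2\to H_j$. Put

$$b=(b_j):G_1\times G_2\to\prod_jH_j.$$

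Let $T$ be the intersection of all closed subgroups of this product through which $b$ factors. Then $b:G_1\times G_2\to T$ is bilinear.

Two homomorphisms $T\to H$ that agree after composition with $b$ are equal, since $b$ factors through their equalizer. If $H$ is of finite type, every bilinear map to $H$ factors through $T$ by one of the projections. For general $H$, the factorizations for its finite-type quotients are compatible by uniqueness, and they define the required map $T\to H$. This proves (a). ∎

## 3. Covectors and Tor

In §§3–4, $k$ is perfect of characteristic $p$. For a torsion-free $W$-module $P$, write $P_\infty=P[1/p]/P$.

### Covectors

The module $C(A)$ is the union of the groups $W_n(A)$ along the maps
$$(a_0,\dots,a_{n-1})\mapsto(0,a_0,\dots,a_{n-1}).$$
The operators $F$ and $V$ act as usual on each $W_n(A)$. A scalar $\lambda\in W$ acts on $W_n(A)$ as multiplication by $\sigma^{1-n}(\lambda)$.

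Let $[a]_n$ be the class of $(a,0,\dots,0)\in W_n(A)$, and put $[a]_0=0$. Then
$$F[a]_n=[a^p]_n,\qquad V[a]_n=[a]_{n-1},\qquad p^n[a]_n=0.$$
We need three facts.

**(W1)** The operator $V$ is surjective on $C(A)$, and $C(A)[V^n]=W_n(A)$. In particular $C(A)[V]=A$. The functor $C$ preserves injections and surjections. All of this is immediate in coordinates.

**(W2)** If an ideal $I\subseteq A$ is additively generated by a set $S$, then $\ker(C(A)\to C(A/I))$ is additively generated by the $[s]_n$ with $s\in S$. We allow $I=A$.

Indeed, this kernel consists of the vectors with entries in $I$. The first coordinate $W_n(A)\to A$ is additive, with kernel the embedded $W_{n-1}(A)$. The claim follows by induction on $n$.

**(W3)** If $A$ is perfect, then $W(A)$ is torsion-free and $W(A)/p^n=W_n(A)$. Since $V=p\sigma^{-1}$ on $W(A)$, the maps $x\mapsto p^{-n}\sigma^{n-1}(x)$ on the $W_n(A)$ combine to a $W$-linear isomorphism
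$$C(A)\cong W(A)_\infty,\qquad [a]_n\mapsto p^{-n}[a^{p^{n-1}}],$$
where $[\,\cdot\,]$ is the Teichmüller lift.

### Tor

We use the classical symbols for Tor; compare [ML, V.6]. Let $x\in K[p^n]$ and $y\in L[p^n]$. The map $W/p^n\to K$ sending $1$ to $x$ induces a map
$$L[p^n]=(W/p^n)*L\longrightarrow K*L.$$
Denote the image of $y$ by $\langle x,y\rangle_n$. This symbol is $W$-bilinear. It is natural in $(K,L)$, including for semilinear pairs of maps.

**(T1)** If $p^{n-1}x=0$, then $\langle x,y\rangle_n=\langle x,py\rangle_{n-1}$. If $p^{n-1}y=0$, then $\langle x,y\rangle_n=\langle px,y\rangle_{n-1}$.

Indeed, the projection $W/p^n\to W/p^{n-1}$ induces $p:L[p^n]\to L[p^{n-1}]$. The map $p:W/p^{n-1}\to W/p^n$ induces the inclusion $L[p^{n-1}]\subseteq L[p^n]$.

**(T2)** If $K,L$ are $k$-vector spaces, then $x\otimes y\mapsto\langle x,y\rangle_1$ is an isomorphism $K\otimes_kL\to K*L$. Taking direct sums reduces this to the case $K=k$, where it is the definition.

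**(T3)** If $P_1,P_2$ are torsion-free, there is an isomorphism
$$(P_1)_\infty*(P_2)_\infty\cong(P_1\otimes_WP_2)_\infty,\qquad\langle p^{-n}u,p^{-n}v\rangle_n\mapsto p^{-n}(u\otimes v).$$
It is the connecting map obtained by tensoring $0\to P_1\to P_1[1/p]\to(P_1)_\infty\to0$ with $(P_2)_\infty$.

Finally, $*$ is additive and left exact in each variable, because $\operatorname{Tor}_2^W=0$. The same holds for $\circledast^u$. Indeed, $\operatorname{Hom}_{\mathcal F}(\mathcal R,-)$ is left exact, and since Tor preserves injections, both (1) and $V$-nilpotence may be tested after enlarging $K$ or $L$.

Consequently, if $\square$ denotes $*$ or $\circledast^u$, and $u,v$ are homomorphisms out of $K,L$ respectively, then

$$
(\ker u)\,\square\,(\ker v)=\ker(u\,\square\,1)\cap\ker(1\,\square\,v)\quad\text{inside }K\,\square\,L. \tag{4}
$$

## 4. The Künneth formula

By (W2), the elements $[a\otimes b]_n$ generate $C(A\otimes B)$ additively.

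**Lemma.** *There is a unique $W$-linear map $\kappa:C(A\otimes B)\to C(A)*C(B)$ with*
$$\kappa[a\otimes b]_n=\langle[a]_n,[b]_n\rangle_n. \tag{5}$$
*It is natural in $A$ and $B$, commutes with $F$, and satisfies*
$$(1*F)\kappa V=(V*1)\kappa,\qquad(F*1)\kappa V=(1*V)\kappa. \tag{6}$$

*Proof.* We construct $\kappa$ in three steps.

*Perfect algebras.* If $A$ and $B$ are perfect, so is $A\otimes B$. Multiplication
$$W(A)\otimes_WW(B)\to W(A\otimes B)$$
is a map of torsion-free modules that is bijective modulo $p$. It is therefore bijective modulo every $p^n$, and hence after applying $(-)_\infty$. Now (W3) and (T3) give an isomorphism $C(A\otimes B)\cong C(A)*C(B)$. It satisfies (5), because both sides of (5) correspond to $p^{-n}[a^{p^{n-1}}]\otimes[b^{p^{n-1}}]$.

*Reduced algebras.* If $A$ and $B$ are reduced, they embed in their perfect closures $A^{\rm pf}$ and $B^{\rm pf}$. By left exactness, $C(A)*C(B)$ is a submodule of $C(A^{\rm pf})*C(B^{\rm pf})$. By (5), the composite
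$$C(A\otimes B)\to C(A^{\rm pf}\otimes B^{\rm pf})\xrightarrow{\ \kappa\ }C(A^{\rm pf})*C(B^{\rm pf})$$
sends every generator into this submodule. This defines $\kappa$.

*Arbitrary algebras.* Write $A=\tilde A/I$ and $B=\tilde B/J$ with $\tilde A,\tilde B$ polynomial algebras. By (W2), the kernel of the surjection $C(\tilde A\otimes\tilde B)\to C(A\otimes B)$ is generated by the $[a\otimes b]_n$ with $a\in I$ or $b\in J$. By (5), the composite
$$C(\tilde A\otimes\tilde B)\xrightarrow{\ \kappa\ }C(\tilde A)*C(\tilde B)\to C(A)*C(B)$$
kills these elements. It therefore descends to the required map.

The remaining assertions can be checked on generators. Uniqueness, naturality and compatibility with $F$ are immediate from (5). For the first identity in (6), we use $F[b]_{n-1}=p[b]_n$ and (T1) to compute in $C(A)*C(B)'$:

$$
(1*F)\kappa V[a\otimes b]_n=\langle[a]_{n-1},p[b]_n\rangle_{n-1}=\langle[a]_{n-1},[b]_n\rangle_n=(V*1)\kappa[a\otimes b]_n.
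$$

The second identity follows in the same way from the other half of (T1). ∎

*Proof of Theorem B.* Put $N=C(A)\circledast^uC(B)$, and define
$$\theta:C(A\otimes B)\to N,\qquad\theta(z)(r)=\kappa(rz).$$
By the Lemma, $\theta(z)$ is $\mathcal F$-linear and satisfies (1). The formula is natural and $\mathcal R$-linear in $z$. Since $z$ is killed by a power of $V$, so is $\theta(z)$. Thus $\theta$ does take values in $N$.

*The map $\theta$ is bijective on the kernels of $V$.* Let $f\in N[V]$, so that $f$ vanishes on $\mathcal RV$. Since $\mathcal R=\mathcal F+\mathcal RV$, the value $f(1)$ determines $f$. Equations (1) at $r=1$ give
$$(V*1)f(1)=0,\qquad(1*V)f(1)=0.$$
By (4), $f(1)$ lies in $C(A)[V]*C(B)[V]=A*B$. So we have maps

$$A\otimes B=C(A\otimes B)[V]\xrightarrow{\ \theta\ }N[V]\xrightarrow{\ f\mapsto f(1)\ }A*B,$$

of which the second is injective. Their composite is $a\otimes b\mapsto\langle a,b\rangle_1$, which is bijective by (T2). Hence both maps are bijective.

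*Injectivity.* The operator $V$ is locally nilpotent on the submodule $\ker\theta$. By the previous step it is also injective there. So $\ker\theta=0$.

*Surjectivity.* We show by induction on $n$ that $N[V^n]$ lies in the image. Let $f\in N[V^n]$ with $n\ge1$. By induction, $Vf=\theta(z)$ for some $z$. By (W1), $z=Vz'$ for some $z'$. Then $f-\theta(z')$ lies in $N[V]$, which is in the image. ∎

## 5. The unipotent part

We prove (b), first in characteristic $p$. Write $G_1=\operatorname{Spec}A$ and $G_2=\operatorname{Spec}B$. Let $\Delta,i_1,i_2:A\to A\otimes A$ be the comultiplication and the two inclusions. Put
$$\delta_A=C(\Delta)-C(i_1)-C(i_2):C(A)\to C(A\otimes A),$$
and define $\delta_B$ likewise. An element of $W_n(A)$ is a morphism of schemes $G_1\to W_n$, and it is a homomorphism exactly when $\delta_A$ kills it. Thus
$$D(G_1)=\ker\delta_A,\qquad D(G_2)=\ker\delta_B.$$

By the universal property of $T$, the module $D(T)$ is the submodule of $C(A\otimes B)$ consisting of the bilinear morphisms $G_1\times G_2\to W_n$. Additivity in the first variable means being killed by
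$$C(\Delta\otimes1)-C(i_1\otimes1)-C(i_2\otimes1):C(A\otimes B)\to C(A\otimes A\otimes B).$$
Apply Theorem B to the pairs $(A,B)$ and $(A\otimes A,B)$. By naturality, this map becomes $\delta_A\circledast^u1$. The second variable is treated in the same way. Hence, by (4),

$$D(T)\cong\ker(\delta_A\circledast^u1)\cap\ker(1\circledast^u\delta_B)=D(G_1)\circledast^uD(G_2).$$

In characteristic $0$, the same argument applies with $A$ in place of $C(A)$ and $\otimes_k$ in place of $\circledast^u$. The analogue of Theorem B is then a tautology. ∎

## 6. The multiplicative part

Here $k$ is perfect of any characteristic, and again $G_1=\operatorname{Spec}A$ and $G_2=\operatorname{Spec}B$. Let
$$X(G_1,G_2)\subseteq(\bar k\otimes A\otimes B)^\times$$
be the discrete $\Gamma$-module of bilinear maps $G_{1,\bar k}\times G_{2,\bar k}\to\mathbb G_m$.

Let $H$ be of multiplicative type with character module $Y$. By (C1), bilinear maps $G_1\times G_2\to H$ are the same as $\Gamma$-maps $Y\to X(G_1,G_2)$. Homomorphisms $T\to H$ are the same as $\Gamma$-maps $Y\to X(T)$. Yoneda's lemma gives
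$$X(T)=X(G_1,G_2).$$

This functor is additive in each variable, so the splittings $G_i=G_i^u\times G_i^m$ decompose it into four summands. It is also the union of its values on finite-type quotients of $G_1$ and $G_2$, because a unit and its inverse involve only finitely many elements of $A$ and $B$.

### 6.1. One factor of multiplicative type

Suppose $G_2$ is of multiplicative type. Then $D(G_2)=0$, so $T$ is of multiplicative type by (b) and (C2).

We have $\bar k\otimes B=\bar k[X_2]$. A function on $G_{1,\bar k}\times G_{2,\bar k}$ is therefore a finite sum
$$b=\sum_{\chi\in X_2}e_\chi\otimes\chi,\qquad e_\chi\in\bar k\otimes A.$$
Comparing coefficients shows that $b$ is a character in the second variable exactly when the $e_\chi$ are orthogonal idempotents with sum $1$. Such a family is a continuous function $\pi_0(G_1)\to X_2$. The function $b$ is then a character in the first variable exactly when this continuous function is additive. Thus
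$$X(G_1,G_2)=\operatorname{Hom}^c(\pi_0(G_1),X_2),$$
compatibly with $\Gamma$. This proves (c) and gives the two middle summands of (d). They vanish in characteristic $0$, where unipotent groups are connected.

### 6.2. Both factors of multiplicative type

By passing to the colimit, we may assume that $X_1$ is finitely generated. Let $Y\subseteq X_1$ be the subgroup of elements whose order is finite and invertible in $k$, and let $n$ be its exponent. Over $\bar k$, the group $G_1$ is a product of copies of $\mathbb G_m$ and of groups of roots of unity. Hence
$$\pi_0(G_1)=\operatorname{Hom}(Y,\mu_n(\bar k))=\operatorname{Hom}(Y,\mathbb Q/\mathbb Z)\otimes\mu_n(\bar k).$$

Dualizing a two-term finite free resolution of the finite abelian group $Y$ gives the usual natural isomorphism
$$\operatorname{Hom}(\operatorname{Hom}(Y,\mathbb Q/\mathbb Z),X_2)\cong\operatorname{Tor}_1^{\mathbb Z}(Y,X_2).$$
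The right side is the part of $\operatorname{Tor}_1^{\mathbb Z}(X_1,X_2)$ of order invertible in $k$. So §6.1 gives
$$X(G_1,G_2)=\operatorname{Hom}\bigl(\mu_n(\bar k),\operatorname{Tor}_1^{\mathbb Z}(Y,X_2)\bigr)=\operatorname{Tor}_1^{\mathbb Z}(X_1,X_2)(-1).$$
This is the first summand of (d).

### 6.3. Both factors unipotent

*Reduction to finite groups.* Suppose first that $G_1,G_2$ are unipotent of finite type. Since $k$ is perfect, $G_{i,\rm red}$ is a smooth subgroup, and $G_i/G_{i,\rm red}$ is finite and infinitesimal.

Let $b\in X(G_1,G_2)$. For every $g\in G_1(\bar k)$, the character $b(g,-)$ is trivial, because $G_2$ is unipotent. Expand $b-1$ in a $k$-basis of $B$. Its coefficients vanish at every $\bar k$-point of $G_1$, so they vanish on $(G_{1,\rm red})_{\bar k}$ by the Nullstellensatz. Thus $b$ is trivial on $G_{1,\rm red}\times G_2$, and by symmetry on $G_1\times G_{2,\rm red}$. Being bilinear, it descends to the product of the groups $G_i/G_{i,\rm red}$.

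For arbitrary unipotent $G_1,G_2$ it follows that

$$X(G_1,G_2)=\varinjlim X(Q_1,Q_2), \tag{7}$$

where $Q_i$ runs over the finite infinitesimal quotients of $G_i$. In characteristic $0$ these quotients are trivial, so (7) vanishes. Assume from now on that the characteristic is $p$.

*The finite case.* Put $\bar W=W(\bar k)$, which is flat over $W$. For any algebra $S$, the natural map $\bar W\otimes_WC(S)\to C(\bar k\otimes S)$ is bijective, since it is bijective on each quotient $W_n/W_{n-1}$. Taking kernels of the map $\delta$ of §5 gives a $\Gamma$-equivariant identification $D(Q_{\bar k})=\bar W\otimes_WD(Q)$ for every group $Q$.

Put $N_i=D(Q_i)^\vee$. The definition of the Cartier dual, (C2) over $\bar k$, and (C3) give

$$
\begin{aligned}
X(Q_1,Q_2)&=\operatorname{Hom}(Q_{1,\bar k},Q^*_{2,\bar k})\\
&=\operatorname{Hom}_{\mathcal R}\bigl(N_2,\ \bar W\otimes_WD(Q_1)\bigr)\\
&=\operatorname{Hom}_{\mathcal R}\bigl(N_2,\ \operatorname{Hom}_W(N_1,C(\bar k))\bigr).
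\end{aligned}
$$

The last step is biduality for finite-length $W$-modules, and $F,V$ act on the inner Hom by (2). All these identifications are natural and $\Gamma$-equivariant.

Given a $W$-linear map $h:N_2\to\operatorname{Hom}_W(N_1,C(\bar k))$, put $\varphi(x,y)=h(y)(x)$. By (2), $h$ commutes with $V$ and $F$ exactly when the first two identities of (3) hold. The third identity follows from the first, since
$$F\varphi(Vx,Vy)=\varphi(FVx,y)=FV\varphi(x,y)$$
and $F$ is injective on $C(\bar k)$. Therefore
$$X(Q_1,Q_2)=\operatorname{Pair}\bigl(D(Q_1)^\vee,D(Q_2)^\vee\bigr).$$

*Passage to the limit.* By (C2), the $D(Q_i)$ are exactly the $\mathcal R$-submodules of $D(G_i)$ that have finite $W$-length and are killed by a power of $F$. Every finite subset of $D(G_i)[F^n]$ generates such a submodule, since it is killed by powers of both $F$ and $V$. Hence, as topological modules,

$$D(G_i)[F^n]^\vee=\varprojlim D(Q_i)^\vee, \tag{8}$$

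where $Q_i$ runs over the finite quotients of $G_i$ killed by the $n$th Frobenius. A Dieudonné pairing on two such limits factors through a finite stage by definition. So (7) equals $E$.

This proves (d) and completes the proof of Theorem A. ∎

## 7. Comparison with the statement of Bauer and Carlson

These remarks refer to the April 2018 arXiv version of [BC].

**The summand $E$.** In [BC, §10] this summand is written
$$\varinjlim_{m,n}\operatorname{Hom}^c\Bigl(\mathbb D^{\rm f}\bigl((G_1^u)^*[V^m]\bigr)\boxtimes\mathbb D^{\rm f}\bigl((G_2^u)^*[V^n]\bigr),\ CW(\bar k)\Bigr).$$
Here $CW(\bar k)=C(\bar k)$, and $\boxtimes$ is defined by generators and relations so as to corepresent continuous Dieudonné pairings. The functor $\mathbb D^{\rm f}=\operatorname{Hom}(-,CW)$ is Fontaine's Dieudonné functor for formal groups, which agrees with $D$ on finite unipotent groups.

Cartier duality exchanges Frobenius and Verschiebung. Thus $(G_i^u)^*[V^n]$ is the union of the $Q_i^*$, for the quotients $Q_i$ occurring in (8). By (C3) and (8),
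$$\mathbb D^{\rm f}\bigl((G_i^u)^*[V^n]\bigr)=\varprojlim D(Q_i^*)=D(G_i)[F^n]^\vee.$$
So the two descriptions of $E$ agree.

**The unipotent part.** The final corollary of [BC] omits the superscript $u$ on the product. It is present in their theorem on the unipotent part, which is our (b).

**The Tate twist.** In [BC] the Tor summand is given the diagonal Galois action, without a twist. Take $k=\mathbb Q$ or $\mathbb F_2$, and $G_1=G_2=\mu_3$. Part (c), which is also a proposition of [BC], gives
$$X(T)=\operatorname{Hom}(\mu_3(\bar k),\mathbb Z/3).$$
The action of $\Gamma$ on this group is nontrivial, whereas its diagonal action on $\operatorname{Tor}_1^{\mathbb Z}(\mathbb Z/3,\mathbb Z/3)$ is trivial. So the twist in (d) cannot be omitted. The two formulas agree as abelian groups, and they agree as $\Gamma$-modules when $k$ contains all roots of unity in $\bar k$.
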